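# Discontinuity of commensurate-incommensurate transitions in three-dimensional solids beyond the mean-field approximation: Thermally fluctuating solitons

Claude

*Autonomous unpublished manuscript*

## Abstract

The strain dependence of the soliton self-energy has been predicted, within mean-field theory, to make commensurate-incommensurate (C-IC) transitions in solids discontinuous. We prove this for a stack of domain walls whose thermal fluctuations are treated exactly. The result holds at any temperature and for any elastic anisotropy, for every sufficiently weak coupling to the strain, provided that a wall carries a nonzero surface stress. For dilatational coupling in an isotropic solid it holds at any coupling strength. We also find the asymptotically exact jump of the wall density. Fluctuations reduce it already at leading order, by an explicit temperature-dependent factor. For vortices in an isotropic solid the change is qualitative: the jump becomes exponentially small in the inverse coupling, and we obtain it together with its prefactor.

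## I. Introduction

In the classical picture of a C-IC transition, mutually repelling solitons enter the crystal one by one as soon as their free energy becomes negative. Elasticity changes this picture. Bruce, Cowley and Murray [1] obtained a discontinuity from the strain dependence of the Lifshitz invariant. Levanyuk, Minyukov and Cano [2] showed that striction, which every symmetry allows, has the same effect. Homogeneous and inhomogeneous strains relax differently in a solid [3], and this adds a term $-an^2$ to the free energy of walls of density $n$. Since the repulsion is exponentially small, this term prevails at small $n$. The argument was later applied to Abrikosov vortices [4]. These calculations use Landau theory with flat walls or straight lines.

Fluctuations have been studied along two other lines. The first concerns the steric repulsion in a rigid crystal, where Fisher and Fisher [5] found that the transition remains continuous. Rigorous work includes one or two confined surfaces [6,7] and, recently, integer-valued surfaces and stacks of them [8]. The second line concerns the van der Waals-like attraction between fluctuating walls [9] or vortices [10], which has been treated by perturbative, scaling or variational methods.

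We know of no treatment that controls these effects together. The difficulty is one of precision. If $g$ is the coupling to the strain, the free energy gained by the mechanism of Ref. [2] is of order $g^2/\ln(1/g^2)$ per unit area of wall. The elastic energy of the corrugations of a wall is of order $g^2$, which is larger. In an anisotropic crystal this energy is nonlocal, has no definite sign relative to that of a flat wall, and couples all the walls. One must show that it amounts to a shift of the self-energy, with an error smaller than the gain. This must be done for every competing state, including bound clusters of walls and inhomogeneous stacks.

Below we give such a proof. It uses the smallness of the entropy that any competing state can afford to lose, and makes no assumption about the structure of that state. The jump of the wall density turns out to be

$$n_{loc}\simeq\frac{1}{\xi_T\ln(1/g^2)},\qquad 
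\xi_T=\begin{cases}\xi(1+\omega),&\omega\le1,\\ 2\xi\sqrt\omega,&\omega\ge1,\end{cases}\qquad 
\omega=\frac{T}{4\pi\kappa\xi^2}.\tag{1}$$

Here $\xi$ is the decay length of the bare repulsion and $\kappa$ is the wall stiffness. The result of Ref. [2] corresponds to $\omega=0$. Renormalized lengths with these two regimes are familiar from the renormalization-group theory of wetting [11]. Here we derive $\xi_T$ for the full stack from matching upper and lower bounds.

## II. Fluctuating domain walls in an elastic solid

### A. Model and main result

Let $\mathbf r=(x,z)$, with $z$ along the modulation and $x$ two-dimensional. The crystal is a periodic box of cross section $A=M^2$, height $H$ and volume $V=AH$. Its homogeneous strain is free. The unit of length is the short-distance cutoff along the walls.

Wall $j=1,\dots,N$ has real heights $h_j(x)$ on the square lattice. We cut the unit squares along parallel diagonals and interpolate linearly, so that $\int|\nabla h_j|^2d^2x$ is the sum of squared height differences over bonds. The gaps are $d_j=h_{j+1}-h_j$, with $h_{N+1}=h_1+H$, and $n=N/H=1/L$. The energy is

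$$\mathcal H=\frac\kappa2\sum_j\int|\nabla h_j|^2d^2x+U-\mu NA+\int\Big(\tfrac12\,u\lambda u+\sigma u\Big)d^3r .\tag{2}$$

Here $u$ is the strain and $\lambda$ is any positive definite tensor of elastic moduli. The parameter $\mu$ drives the transition. The repulsion is

$$U=v_0\sum_{j,x}e^{-d_j(x)/\xi}$$

if all gaps are at least the wall thickness $b>0$, and $U=\infty$ otherwise. The stress produced by the walls is

$$\sigma(\mathbf r)=g\sum_j s\big(z-h_j(x),\nabla h_j(x)\big).\tag{3}$$

The symmetric tensor $s(\zeta,p)$ is any bounded Lipschitz function that vanishes for $|\zeta|\ge b/2$. It can describe striction, the strain dependence of the Lifshitz invariant, and a dependence of either on the local tilt.

The integral over elastic degrees of freedom is Gaussian. Apart from a wall-independent factor it replaces the last term of Eq. (2) by

$$E_{el}=-\frac V2\Big[\sigma_0\lambda^{-1}\sigma_0+\sum_{\mathbf k\ne0}\sigma_{\mathbf k}^*\Gamma(\mathbf k)\sigma_{\mathbf k}\Big].\tag{4}$$

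The $\sigma_{\mathbf k}$ are Fourier coefficients, and $\sigma\Gamma(\mathbf k)\sigma=(\sigma\mathbf k)\cdot\Lambda^{-1}(\sigma\mathbf k)$ with $\Lambda_{ik}=\lambda_{ijkl}k_jk_l$. The tensor $\Gamma$ is a smooth even function of the direction of $\mathbf k$. We write $\Gamma_z=\Gamma(\hat z)$. Different walls do not overlap, so every allowed configuration satisfies

$$-C_0g^2NA\le E_{el}\le0 .\tag{5}$$

Throughout, $C$, $c$ and $C_0$ are positive constants independent of $g$, $N$, $M$ and $H$.

Let $P_0$ be the distribution in which $h_j=c_j+\psi_j$, with all variables independent. The $c_j$ are uniform on $[0,2H]$. The $\psi_j$ are *free walls*, that is, Gaussian fields of zero spatial average with weight $\exp(-\kappa\int|\nabla\psi|^2/2T)$. Denote the average over $P_0$ by $E_0$. Absorbing the free energy of a free wall into $\mu$, we define the free energy per unit area of wall by

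$$e(N)=-\frac{T}{NA}\ln Z_N,\qquad Z_N=E_0\,e^{-(U+E_{el})/T}.$$

We let $M,H\to\infty$ at fixed $g$, with $\ln H/A\to0$. The normalization of the $c_j$ is then immaterial. Our statements hold along every sequence of boxes for which the limits exist, and we omit terms that vanish in this limit uniformly in $N$. Since $N\le H/b$, the grand potential per unit volume is

$$\Omega(\mu)=\lim\ \min\Big\{0,\ \min_{N\ge1}n\,[e(N)-\mu]\Big\}.\tag{6}$$

The equilibrium density is $-\partial\Omega/\partial\mu$. It vanishes below $\mu_c=\lim\min_Ne(N)$, and $n_{loc}$ denotes its limit as $\mu\downarrow\mu_c$. The free energy of an isolated wall vanishes at $\mu=\tau\equiv\lim e(1)$.

Equation (6) gives the following **criterion**. Suppose that all states with $n\notin[n_1,n_2]$ have $e(N)$ above the minimum by a fixed amount. For $\mu$ slightly above $\mu_c$, only the remaining states give negative values in Eq. (6). Hence $n_1(\mu-\mu_c)\le-\Omega\le n_2(\mu-\mu_c)$, and $n_1\le n_{loc}\le n_2$.

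Finally, let $S=E_0\int s(\zeta,\nabla\psi)\,d\zeta$. Define

$$f=S-\lambda\,\mathrm{sym}(\mathbf t\otimes\hat z),$$

where the vector $\mathbf t$ is fixed by $f\hat z=0$. The tangential tensor $gf$ is the surface stress of a wall, to first order in $g$. Expanding the square gives

$$a\equiv\frac{g^2}{2}\,S(\lambda^{-1}-\Gamma_z)S=\frac{g^2}{2}\,f\lambda^{-1}f .\tag{7}$$

Thus $a>0$ exactly when $gf\neq0$.

**Theorem 1.** *Fix any $T,\kappa,\xi,b,v_0>0$, any $\lambda$, and any $s$ with $f\neq0$. For all sufficiently small $g\ne0$ the C-IC transition is discontinuous. As $g\to0$,*

$$n_{loc}=\frac{1+o(1)}{\xi_T\ln(1/g^2)},\qquad \tau-\mu_c=[1+o(1)]\,a\,n_{loc},\tag{8}$$

*with $\xi_T$ given by Eq. (1).*

### B. Repulsive interaction

We first introduce the tool used in the rest of this section. For a distribution $P$ of wall configurations put

$$\Phi(P)=\frac{T\,\mathcal S(P|P_0)+E_PU}{NA},$$

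where $\mathcal S\ge0$ is the relative entropy. The Gibbs variational principle reads

$$e(N)=\min_P\Big[\Phi(P)+\frac{E_PE_{el}}{NA}\Big],\qquad e_0(N)=\min_P\Phi(P)\ge0,\tag{9}$$

where $e_0$ is the value of $e$ at $g=0$.

Talagrand's inequality [12] states that a distribution of relative entropy $\mathcal S$ with respect to a standard Gaussian vector can be realized jointly with that vector so that their mean square distance is at most $2\mathcal S$. Apply it to the shapes of the walls. If $\Phi(P)\le\delta$, we can write $h_j=\psi_j+\Delta_j$, where $h$ has distribution $P$, the $\psi_j$ are independent free walls, and

$$\langle|\nabla\Delta|^2\rangle\le2\delta/\kappa,\qquad\langle e^{-d/\xi}\rangle\le\delta/v_0 .\tag{10}$$

The brackets denote the statistical average together with the average over $j$ and over lateral position (over sites in the second inequality). The fields $\Delta$ and $\psi$ need not be independent. Summation along a lattice path, and the standard estimate for a free wall, give

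$$\langle|\Delta(x+w)-\Delta(x)|^2\rangle\le C(1+|w|^2)\delta,\qquad\langle|\psi(x+w)-\psi(x)|^2\rangle\le C\ln(2+|w|).\tag{11}$$

**Lemma 1.** *Let $\eta>0$ and let $y$ be sufficiently large.*

*(a) If $L\ge\xi_Ty$, then $e_0\le Cye^{-y}$.*

*(b) If $e_0\le e^{-y}$, then $L\ge(1-\eta)\xi_Ty$.*

*Proof of (a).* Restrict $c_j$ to $[(j-1)L,(j-1)L+1]$ and put $Y_j=\psi_{j+1}-\psi_j$, with indices taken modulo $N$. Then $d_j\ge L-1-|Y_j|$. Therefore $Z_N\ge(2H)^{-N}E_0\prod_{j,x}F(Y_j(x))$, where

$$F(Y)=\mathbf 1\{|Y|\le L-1-b\}\exp\big[-(v_0/T)e^{(|Y|+1-L)/\xi}\big].$$

For $0<\theta\le1$ one has $1-F\le Ce^{\theta(|Y|-L)/\xi}$.

Insert the factor $\exp(-\kappa m^2\sum\psi_j^2/2T)\le1$ with $m^2=e^{-y}$. This produces a massive Gaussian average $E_m$. Its normalization is $\prod_{q\ne0}(1+m^2/\epsilon_q)^{-N/2}\ge\exp(-CNAye^{-y})$, where $\epsilon_q$ are the eigenvalues of the lattice Laplacian. In the new average,

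$$E_m\psi^2\le\frac{Ty}{4\pi\kappa}+C,\qquad E_mY^2\le2\omega\xi^2y+C .$$

Choosing $\theta=\min(1,\omega^{-1/2})$, we find

$$E_m(1-F)\le C\exp(-\theta L/\xi+\theta^2\omega y)\le Ce^{-y},$$

because $\xi_T/\xi=1/\theta+\theta\omega$.

Šidák's inequality [13] states that $\mathrm{Prob}(|Y_i|\le t_i\text{ for all }i)\ge\prod_i\mathrm{Prob}(|Y_i|\le t_i)$ for any centered Gaussian vector. The function $F$ is a positive mixture of indicators of symmetric intervals. Hence $E_m\prod F\ge(1-Ce^{-y})^{NA}$, which proves (a).

*Proof of (b).* For $N=1$ we have $L=H\to\infty$, so let $N\ge2$. Apply Eq. (10) to the minimizer of $\Phi$, with $\delta=e^{-y}$. Choose at random a wall $j$ and a square $B$ of side $\ell=\lfloor e^{y/2}\rfloor$, with center $x_0$. Write $d_j=-\chi+\Delta'$, where $\chi=\psi_j-\psi_{j+1}$ and $\Delta'=\Delta_{j+1}-\Delta_j$. Fix $0<\alpha<1$ and a small $\eta'>0$. We need three facts.

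First, the gap is positive and its average is $L$. So $d_j(x_0)\le(1+\eta')L$ with probability at least $\eta'/(1+\eta')$.

Second, the mean of $\sum_B|\nabla\Delta'|^2$ is at most $C\ell^2\delta\le C$. The effective resistance between two sites of $B$ is at most $C\ln\ell$, so

$$\max_{x\in B}|\Delta'(x)-\Delta'(x_0)|^2\le C\ln\ell\sum_B|\nabla\Delta'|^2 .$$

Thus $\Delta'$ varies over $B$ by $o(y)$, with probability tending to one.

Third, we use Daviaud's theorem (Theorem 1.3 of Ref. [14]). Consider a lattice free field that vanishes on the boundary of a square of side $\ell$ and has variance $q\ln\ell+O(1)$ at the center. The number of sites in the central part of the square where it exceeds $2\alpha\sqrt q\ln\ell$ is $\ell^{2(1-\alpha^2)+o(1)}$, in probability.

On $B$ decompose $\chi=\chi_D+\chi_H$, where $\chi_D$ is such a field with $q=T/\pi\kappa=4\omega\xi^2$, and $\chi_H$ is harmonic and independent of $\chi_D$. The variances of $\chi_D(x_0)$ and of $\chi_H(x)-\chi_H(x_0)$ are at most $Cy$. Condition on $\chi_D$. By Chebyshev's inequality, the expected fraction of its high sites at which $|\chi_H(x)-\chi_H(x_0)|>\eta'y/2$ tends to zero. Consequently, with probability tending to one, at least $\ell^2e^{-(\alpha^2+\eta')y}$ sites satisfy

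$$\chi(x)-\chi(x_0)\ge(2\alpha\xi\sqrt\omega-\eta')\,y .$$

The three events occur together with probability bounded away from zero. The second inequality in Eq. (10) then gives

$$e^{-y}\ge c(\eta')\exp\Big[-(1+\eta')\frac L\xi+(2\alpha\sqrt\omega-\alpha^2-C\eta')\,y\Big].$$

Since $\sup_{0<\alpha<1}(1+2\alpha\sqrt\omega-\alpha^2)=\xi_T/\xi$, a suitable choice of $\alpha$ and $\eta'$ proves (b). ∎

### C. Elasticity-induced attraction

Put $D(\mathbf k)=\Gamma(\mathbf k)-\Gamma_z$ for $\mathbf k\ne0$ and $D(0)=0$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the scalar product and norm in $L^2$ of the box. Equation (4) becomes

$$E_{el}=-\frac V2\sigma_0(\lambda^{-1}-\Gamma_z)\sigma_0-\frac12(\sigma,\Gamma_z\sigma)-\frac12(\sigma,D\sigma).\tag{12}$$

#### 1. Isotropic system

Consider an isotropic solid with bulk modulus $K$ and shear modulus $G>0$. Let $s=w(\zeta)I$ be a pure dilatation, with $I$ the unit tensor. Then $I\Gamma(\mathbf k)I=(K+4G/3)^{-1}$ for all $\mathbf k$. The last term of Eq. (12) vanishes, and the second is a constant $\tau_0$ times $NA$. Thus, exactly,

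$$e=e_0+\tau_0-an,\qquad a=\frac{g^2}{2}\Big(\int w\,d\zeta\Big)^2\Big[\frac1K-\frac1{K+4G/3}\Big].\tag{13}$$

The coefficient $a$ has the form found in Ref. [2].

If $a>0$, Lemma 1(a) provides a fixed $L_1$ at which $e-\tau_0\le-a/2L_1$. All states with $n<1/4L_1$ have $e-\tau_0\ge-a/4L_1$. By the criterion of Sec. II A, the transition is discontinuous *at any strength of the coupling*. This conclusion survives a small anisotropy of $\lambda$ or $s$, which changes $E_{el}/NA$ by a uniformly small amount.

If instead $\int w\,d\zeta=0$, then $f=0$ and $e=e_0+\tau_0$. Jensen's inequality gives $e_0\ge v_0e^{-L/\xi}$, while $e_0\to0$ as $L\to\infty$. The transition is then continuous although the coupling is not zero. The hypothesis $f\neq0$ in Theorem 1 therefore cannot be dropped.

#### 2. Anisotropic systems

In general the last term of Eq. (12) is present. Put

$$\mathcal L=\ln(1/g^2),\qquad\epsilon_g=g^2\,\frac{\sqrt{\ln\mathcal L}}{\mathcal L^2}.$$

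**Lemma 2.** *Fix $C_1$ and let $g$ be small. There is a number $\tau_0$, independent of $N$ and $P$, such that every $P$ with $\Phi(P)\le C_1g^2$ satisfies*

$$\frac{E_PE_{el}}{NA}=\tau_0-an+O(\epsilon_g).\tag{14}$$

*Proof.* Use Eqs. (10) and (11) with $\delta=C_1g^2$, and put $R=\lfloor\xi\mathcal L/12\rfloor$. We call a quantity *negligible* if it is at most $CR^C|g|^{1/2}$. Such a quantity is smaller than any power of $1/R$. We also use the Gaussian Poincaré inequality: if a functional of free walls has Lipschitz constant $c_*$ with respect to the $L^2$ norm of $\nabla\psi$, its variance is at most $Tc_*^2/\kappa$.

*Step 1: Close approaches are rare.* A *cell* is the part of a wall above a unit square. Call a cell of wall $j$ *good* if, over the surrounding square of half-side $4R$, the height $h_j$ varies by at most $R$ and both adjacent gaps are at least $6R$. The stress of a good cell is then farther than $2R$, in the maximum norm, from the stress of every other wall.

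Apply Markov's inequality to Eqs. (10) and (11), use the Gaussian tail of the increments of $\psi$, and sum over the sites of the square. The mean fraction $\beta$ of bad cells obeys

$$\beta\le CR^2\big(\delta e^{6R/\xi}+e^{-cR^2/\ln R}\big)\le CR^2|g|.$$

So $\sqrt\beta$ is negligible. Let $\sigma_j$ be the stress of wall $j$, and split the stress into its good and bad parts. Then

$$\|\sigma\|^2\le Cg^2NA,\qquad E\|\sigma^{bad}\|^2\le C\beta g^2NA.$$

*Step 2: The homogeneous strain.* We have $\sigma_0=gn\bar S$, where $\bar S$ is the average of $\int s(\zeta,\nabla h_j)d\zeta$ over walls and positions. Replacing $h$ by $\psi$ changes $\bar S$ by $O(\sqrt\delta)$ in the mean. For free walls $\bar S$ has variance $O(1/NA)$, and its mean tends to $S$. Since $\bar S$ and $n$ are bounded, the first term of Eq. (12) contributes $-an+O(g^2\sqrt\delta)$ per unit area of wall.

*Step 3: Splitting the kernel.* Let $\varphi(\mathbf r)=\prod_{i=1}^3(1-|r_i|)_+^2$ and $\varphi_R(\mathbf r)=R^{-3}\varphi(\mathbf r/R)$. The Fourier transform satisfies

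$$\hat\varphi(\mathbf k)=\prod_i\frac{4(k_i-\sin k_i)}{k_i^3}\ge c\,(1+|\mathbf k|)^{-6}.$$

We claim that $D=D^s+D^l$, where $D^s$ is bounded uniformly in $R$ and has a real-space kernel of range $R$ in the maximum norm. The remainder satisfies $D^l(0)=0$ and

$$|D^l(\mathbf k)|\le C\,\frac{|k_\parallel|}{|\mathbf k|}\,\hat\varphi(R\mathbf k)^2,\tag{15}$$

where $k_\parallel$ is the component of $\mathbf k$ along the walls.

By homogeneity it suffices to take $R=1$. The real-space kernel of $D$ is homogeneous of degree $-3$ and smooth away from the origin. Multiply it by a smooth even cutoff of range 1 that equals one near the origin, and call the Fourier transform $D_1$. Then $D_1$ is smooth and bounded. For $|\mathbf k|\ge1$, the difference $D-D_1$ and its derivatives decay faster than any power. Since $D$ vanishes on the $k_z$ axis, $D_1(0,k_z)$ also decays in this way. Put

$$D^s(\mathbf k)=D_1(\mathbf k)-D_1(0,k_z)\,\hat\vartheta(k_\parallel),$$

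where $\vartheta(x)$ is smooth and even, has range 1, and has unit integral. The kernel of $D^s$ has range 1, and both $D^s$ and $D^l=D-D^s$ vanish on the axis. For $|\mathbf k|\le1$, Eq. (15) follows from $|D|\le C|k_\parallel|/|\mathbf k|$ and $|D^s|\le C|k_\parallel|$. For $|\mathbf k|\ge1$ it follows from the rapid decay of $D^l$ and of its gradient.

*Step 4: The short-range part is a self-energy.* Let $\Gamma^s=\Gamma_z+D^s$. This bounded operator does not connect a good cell with another wall. Hence

$$(\sigma,\Gamma^s\sigma)-\sum_j(\sigma_j,\Gamma^s\sigma_j)=(\sigma^{bad},\Gamma^s\sigma)-\sum_j(\sigma_j^{bad},\Gamma^s\sigma_j).$$

The mean of the right side is $O(\sqrt\beta\,g^2NA)$.

Each $(\sigma_j,\Gamma^s\sigma_j)$ is a sum over cells. The term of the cell at $x$ depends only on $h_j$ within lateral distance $R+1$, and is invariant under a vertical shift of the wall. In this window replace $h_j$ by $\psi_j+\Delta_j(x)$. By Eqs. (10) and (11) and the Lipschitz property of $s$, the squared $L^2$ norm of the change of stress is on average at most $Cg^2R^4\delta$. The norm of the stress in the window is at most $C|g|R$. The term therefore changes on average by at most $Cg^2R^3\sqrt\delta$. We conclude that

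$$-\frac{E(\sigma,\Gamma^s\sigma)}{2NA}=\tau_0+g^2\times(\text{negligible}),$$

where $\tau_0$ is the mean of $-(\sigma_j,\Gamma^s\sigma_j)/2A$ for a free wall.

*Step 5: The long-range part.* The slope of a free wall has the same distribution on every triangle, by translation and inversion symmetry. Put $\bar s(\zeta)=E_0s(\zeta,\nabla\psi)$ and write $\sigma=\sigma'+\sigma''$, with

$$\sigma'=g\sum_j\bar s(z-h_j),\qquad J=g\sum_j\bar s(z-h_j)\,\nabla h_j .$$

These fields obey the continuity equation $\nabla\sigma'=-\partial_zJ$, where $\nabla$ is the lateral gradient. It follows that $(|k_\parallel|/|\mathbf k|)\,|\sigma_{\mathbf k}|\le|J_{\mathbf k}|+|\sigma''_{\mathbf k}|$. Equation (15) then gives

$$|(\sigma,D^l\sigma)|\le C\,\|\varphi_R*\sigma\|\,\big(\|\varphi_R*J\|+\|\varphi_R*\sigma''\|\big).\tag{16}$$

A cube of side $2R$ meets good cells of at most one wall, so $|\varphi_R*\sigma^{good}|\le C|g|/R$. The integral of $|\varphi_R*\sigma^{good}|$ is at most $C|g|NA$. Adding the bad part, we obtain

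$$E\|\varphi_R*\sigma\|^2\le Cg^2NA/R .\tag{17}$$

Both $J$ and $\sigma''$ have the form $Q=\sum_jQ_j$ with $Q_j=g\,t(z-h_j,\nabla h_j)$. In both cases $t(\zeta,p)$ vanishes for $|\zeta|\ge b/2$, is Lipschitz in $p$, satisfies $|t|\le C(1+|p|)$, and has $E_0t(\zeta,\nabla\psi)=0$.

The bad cells give $E\|Q^{bad}\|^2\le Cg^2NA(\sqrt\beta+\delta)$. The functions $\varphi_R*Q_j^{good}$ have disjoint supports for different $j$. Therefore

$$\|\varphi_R*Q\|^2\le C\sum_j\|\varphi_R*Q_j\|^2+C\|Q^{bad}\|^2,$$

and it remains to consider one wall at a time. At a fixed lateral position $x'$,

$$(\varphi_R*Q_j)(x',z')=g\int d^2x\,d\zeta\ \varphi_R\big(x'-x,\ z'-h_j(x)-\zeta\big)\,t\big(\zeta,\nabla h_j(x)\big).$$

We estimate its squared norm in $L^2(dz')$, averaged over $j$, $x'$ and the distribution. In this norm $\varphi_R$ is at most $CR^{-5/2}$, and a vertical shift by $l$ changes it by at most $CR^{-7/2}\min(|l|,R)$. We proceed in three stages.

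1. Replace $\nabla h_j$ by $\nabla\psi_j$ in $t$. The mean square error is at most $Cg^2\delta/R$.

2. Replace $h_j(x)$ by $h_j(x')$ in $\varphi_R$. The norm of the error is at most
$$C|g|R^{-7/2}\int_{|x-x'|_\infty\le R}\min\big(|h_j(x)-h_j(x')|,R\big)\,(1+|\nabla\psi_j|)\,d^2x .$$
Separate the increments of $\psi$ and $\Delta$. By Eq. (11), the fourth moment of the former is at most $C\ln^2R$. The fourth moment of the latter, truncated at $R$, is at most $CR^4\delta$. The Cauchy-Schwarz inequality bounds the mean square error by $Cg^2R^{-3}(\ln R+R^2\sqrt\delta)$.

3. After a shift of $z'$ by $h_j(x')$, what remains is a functional of $\psi_j$ alone, with zero mean. The Poincaré inequality bounds its mean square norm by $Cg^2\int\varphi_R^2\,d^3r\le Cg^2R^{-3}$.

Together these estimates give

$$E\|\varphi_R*Q\|^2\le Cg^2NA\,\frac{\ln R}{R^3}.\tag{18}$$

From Eqs. (16)–(18), $E|(\sigma,D^l\sigma)|\le Cg^2NA\sqrt{\ln R}/R^2\le C\epsilon_gNA$. Adding the contributions of Steps 2, 4 and 5 proves Eq. (14). ∎

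## III. Discontinuity at the transition

### A. Domain walls

We can now prove Theorem 1. If $e_0>(C_0+1)g^2$, then $e>g^2$ by Eq. (5). Otherwise, Eq. (5) shows that the minimizers of both problems in Eq. (9) have $\Phi\le(2C_0+1)g^2$. Apply Lemma 2 to the first minimizer for a lower bound on $e$, and to the second for an upper bound. The result is

$$e(N)=e_0(N)+\tau_0-an+O(\epsilon_g).\tag{19}$$

Fix a small $\eta>0$ and put $L_*=\xi_T\mathcal L$. For small $g$ there are three ranges of the mean spacing.

- If $L\le(1-\eta)L_*$, Lemma 1(b) gives $e_0>(C_0+1)g^2$. Hence $e>g^2$.
- If $L\ge(1+\eta)L_*$, Lemma 1(a) gives $e_0\le C\mathcal L|g|^{2+2\eta}\ll\epsilon_g$. Hence $e=\tau_0-a/L+O(\epsilon_g)$. In particular, $\tau=\tau_0+O(\epsilon_g)$.
- In between, either $e>g^2$ or $e\ge\tau_0-a/L-C\epsilon_g$.

A large box contains a state in the second range with $L$ arbitrarily close to $(1+\eta)L_*$. For this state $e\le e_0\ll g^2$, so states with $e>g^2$ lie above the minimum by at least $g^2/2$. Consequently

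$$\frac{a}{(1+\eta)L_*}-C\epsilon_g\ \le\ \tau-\mu_c\ \le\ \frac{a}{(1-\eta)L_*}+C\epsilon_g .$$

All states with $L\ge(1+3\eta)L_*$ lie above the minimum by at least $c\eta a/L_*-C\epsilon_g$. This is positive, because $f\ne0$ makes $a/L_*$ of order $g^2/\mathcal L\gg\epsilon_g$. The criterion of Sec. II A now gives

$$\frac1{(1+3\eta)L_*}\le n_{loc}\le\frac1{(1-\eta)L_*}.$$

Since $\eta$ is arbitrary, Eq. (8) follows. ∎

### B. Vortices

Consider now $N$ directed lines $x_j(z)$, of areal density $n=N/A$, with energy

$$\int dz\Big[\sum_j\frac\kappa2\Big|\frac{dx_j}{dz}\Big|^2+\sum_{i<j}v(|x_i-x_j|)\Big]-\mu NH .$$

The potential $v\ge0$ has a hard core of diameter $b$ and decays exponentially. The solid is isotropic, and the stress is $\sigma=gI\sum_jw(x-x_j(z))$. Here $w$ is bounded, vanishes for $|x|\ge b/2$, and has unit integral. We take $H\to\infty$ first and then $A\to\infty$.

The argument leading to Eq. (13) applies unchanged. The free energy per unit length of line is exactly

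$$e=\frac{f_0(n)}n+\tau-an,\qquad a=\frac{g^2}2\Big[\frac1K-\frac1{K+4G/3}\Big],$$

where $f_0$ is the free energy density at $g=0$ and $\tau$ refers to an isolated line.

By the Feynman-Kac formula, as in Nelson's boson mapping [15], $f_0$ is the ground-state energy density of two-dimensional bosons with Hamiltonian $-\mathcal D\sum\nabla_j^2+\sum v$, where $\mathcal D=T^2/2\kappa$. Let $r_s$ be the scattering length of $v/\mathcal D$ and let $Y=\ln(1/nr_s^2)$.

Fournais *et al.* [16] proved the following for nonnegative radial potentials, hard cores included, that decay faster than $r^{-2}$ by some power. As $n\to0$,

$$f_0=4\pi\mathcal Dn^2\delta_0\,[1+C_2\delta_0+o(\delta_0)],\qquad\delta_0=\frac1{Y+\ln Y},\qquad C_2=2\gamma_E+\tfrac12+\ln\pi,$$

where $\gamma_E$ is Euler's constant.

Define $W(n)$ by $f_0=4\pi\mathcal Dn^2/W$, so that $W=Y+\ln Y-C_2+o(1)$. With

$$X=\frac{4\pi\mathcal D}{a}=\frac{2\pi T^2}{\kappa a},$$

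we have $\tau-e=an(W-X)/W$, which is positive only for $W>X$.

The function $f_0/n$ is positive and nondecreasing by convexity, and the hard core bounds $n$. Hence $W$ is bounded outside any neighborhood of $n=0$. As $X\to\infty$, therefore, only the dilute regime matters. There $nr_s^2=Ye^{-W-C_2+o(1)}$ and $Y/W\to1$, so that for $W>X$

$$\tau-e=[1+o(1)]\,\frac{a\,e^{-C_2}}{r_s^2}\,(W-X)\,e^{-W}.$$

The last two factors have a unique maximum, at $W=X+1$. States with $|W-X-1|>\eta$ fall short of the maximum by a fixed fraction. The same minimization occurs in the theory of two-dimensional quantum droplets [17]. The criterion of Sec. II A gives the following result.

**Theorem 2.** *In this model, at any $T>0$, the entry of vortices is discontinuous for all sufficiently small $g\neq0$. As $g\to0$,*

$$n_{loc}=[1+o(1)]\,\frac{X}{\pi r_s^2}\,e^{-X-2\gamma_E-3/2},\qquad\tau-\mu_c=[1+o(1)]\,\frac{a\,n_{loc}}X .\tag{20}$$

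### C. Comparison with the mean-field theory

For walls, the equation for $n_{loc}$ in Ref. [2] gives $n_{loc}\simeq1/[\xi\ln(1/g^2)]$ at weak coupling. Equation (8) shows that, at given $a$, both the jump and the shift of the transition are smaller by the factor $\xi/\xi_T$. This factor is $1/2$ at $\omega=1$. For $\omega\ge1$ one has $\xi_T=\sqrt{T/\pi\kappa}$, so the leading term of the jump no longer depends on the bare repulsion at all.

Lemma 2 also bounds the fluctuation-induced elastic forces of the kind considered in Ref. [9]. At the transition, all of them together are smaller than the attraction $an$ by a factor of order $\sqrt{\ln\mathcal L}/\mathcal L$ or less. Reference [2] argued from estimates that such forces are subdominant, and here this is established for weak coupling.

For straight vortices, the balance of an exponential repulsion against $an$ gives a jump that is only logarithmically small in $a$. Equation (20) shows that thermal wandering makes it exponentially small once $X\gg1$. The attraction still prevails, but only because the entropic repulsion of lines is smaller than $n^2$ by a logarithm.

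## IV. Conclusions

The elastic mechanism of discontinuity survives the thermal fluctuations of the solitons. For domain walls in a crystal of any symmetry, a nonzero surface stress makes the C-IC transition discontinuous however weak the coupling is. The mean-field value of the jump is, however, not asymptotically exact at any positive temperature. It is replaced by Eq. (8) for walls and by Eq. (20) for vortices.

These results concern equilibrium in a defect-free crystal, with the solitons described as surfaces or lines without overhangs. We have not derived this description from the fluctuating order-parameter field. For walls with strong elastic anisotropy the proof requires weak coupling, and for vortices it requires isotropic elasticity. The corrections to Eq. (8) vanish slowly, so we have not attempted a numerical comparison with particular compounds.
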